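\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem*{define}{Definition}

\newcommand{\La}{\mathrm{La}^*}
\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}

\title{A quadratic bound in the induced forbidden subposet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Methuku and P\'alv\"olgyi deduced from the Klazar--Marcus bound for multidimensional matrices that a family of subsets of $[n]$ with no induced copy of a poset $P$ has at most $C_P\binom{n}{\lfloor n/2\rfloor}$ members. Their constant is typically exponential in $|P|$.
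We prove the bound with $C_P=4|P|^2$.
More precisely, if $P$ has height $h$ and $d$ is the least dimension of a Boolean lattice containing $P$, then the supremum of the Lubell masses of such families lies between $d$ and $(4h+1)d$.
This determines it up to a constant factor for posets of bounded height, and hence for almost all posets.
We then bound the number of these families, and extend the extremal bound to 0-1 matrices of high dimension.
\end{abstract}

\section{Introduction}\label{intro}

Marcus and Tardos \cite{MT} proved the F\"uredi--Hajnal conjecture: an $m\times m$ 0-1 matrix that avoids a fixed permutation matrix has $O(m)$ ones. Klazar and Marcus \cite{KM} obtained the bound $O(m^{D-1})$ in $D$ dimensions, and asked how far the constant could be reduced.

Their theorem has an important application to set families. Let $\La(n,P)$ be the largest size of a family of subsets of $[n]=\{1,\dots,n\}$ with no induced copy of the poset $P$, and put $W_n=\binom{n}{\lfloor n/2\rfloor}$. Katona, and Lu and Milans \cite{LM}, conjectured that
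\begin{equation}\label{MPbound}
\La(n,P)\le C_P\,W_n .
\end{equation}
Methuku and P\'alv\"olgyi \cite{MP} proved this by representing $P$ as a multidimensional permutation matrix. Their $C_P$ is inherited from the matrix problem and is typically exponential in $|P|$. Better matrix bounds cannot make it polynomial. Already in two dimensions, Fox \cite{Fox} showed that the constant is superpolynomial for almost all $k\times k$ permutation matrices, and both its typical and its largest value are now known to be $\exp(k^{1/2+o(1)})$ \cite{Gen,Max}.

Lu and Milans also conjectured a weighted form of (\ref{MPbound}), in which size is replaced by Lubell mass. They proved it for series-parallel posets and for posets of height two, and M\'eroueh \cite{Mer} proved it in general. Tomon \cite{Tom} showed that for posets of height at most $h$ one can take $C_P=|P|^{c_h}$. As far as we know, no polynomial bound valid for all posets was available.

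In Section~\ref{families} we prove (\ref{MPbound}), in its weighted form, with
$$
C_P=(4h+1)d\qquad\mbox{and with}\qquad C_P=4|P|^2,
$$
where $h$ is the height of $P$ and $d\le|P|$ is the least dimension of a Boolean lattice containing an induced copy of $P$. Thus Tomon's exponent can be taken to be $1$ for every fixed height, which is best possible, and $2$ uniformly in the height. When $P$ is itself a Boolean lattice, our constant is $O(\log^2|P|)$. The proof uses only a random chain and linear algebra. We also derive a corresponding bound on the number of families avoiding $P$. In Section~\ref{matrices} we return to 0-1 matrices and carry the extremal bound over to those whose dimension is at least the square of their side length.

\section{Bounds for set families}\label{families}

All posets are finite and have at least two elements. A {\em copy} of $P$ in a family $\F$ is the image of a map $p\mapsto F_p\in\F$ such that $F_p\subseteq F_q$ if and only if $p\le q$. So copies are always induced. If $\F$ has no copy of $P$, we say that it {\em avoids} $P$.

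The {\em height} $h(P)$ is the largest number of elements in a chain of $P$. The {\em $2$-dimension} $d(P)$ is the least $d$ for which the Boolean lattice $2^{[d]}$ contains a copy of $P$. Mapping each element to its down-set shows that $d(P)\le|P|$, and clearly $h(P)\le d(P)+1$.

\begin{define}
The {\em Lubell mass} of $\F\subseteq2^{[n]}$ is
$$
\ell(\F)=\sum_{F\in\F}\binom{n}{|F|}^{-1}.
$$
We write $\lambda(P)$ for the supremum of $\ell(\F)$ over all $n\ge0$ and all $\F\subseteq2^{[n]}$ that avoid $P$.
\end{define}

Equivalently, $\ell(\F)$ is the expected number of members of $\F$ on a uniformly random maximal chain. Since $\ell(\F)\ge|\F|/W_n$, we have $\La(n,P)\le\lambda(P)W_n$.

\begin{thm}\label{main}
For every poset $P$ of height $h$ and $2$-dimension $d$,
$$
d\le\lambda(P)\le 4hd+d-2h .
$$
In particular, $\La(n,P)<4|P|^2\,W_n$ for every $n$.
\end{thm}

We will find in every family of large mass a structure that contains all posets of given height and $2$-dimension at once.

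\begin{define}
A {\em $(d,h)$-tower} in $\F$ consists of a $d$-element set $Z$ and sets
$$
L_1\subseteq U_1\subseteq L_2\subseteq U_2\subseteq\dots\subseteq L_h\subseteq U_h,
$$
all disjoint from $Z$, with the following property. For every $i\in[h]$ and every $S\subseteq Z$ there is an $F\in\F$ with $F\cap Z=S$ and $L_i\subseteq F\setminus Z\subseteq U_i$.
\end{define}

Stacked intervals of this kind were used by Axenovich and Walzer \cite{AW} for poset Ramsey numbers. Shattered sets appear in the work of Lu and Milans \cite{LM}, and exchanging elements of a set for elements outside it is the basis of M\'eroueh's proof \cite{Mer}. The new step here is to compare all exchanges by the time at which a common random chain next meets the family. To do so we need an ordered version of a theorem of Frankl and Pach \cite{FP}. The linear algebra in its proof is theirs.

\begin{lemma}\label{ordered}
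Let $Y$ be a finite set, let $1\le d\le|Y|$, and let $T:\binom{Y}{d}\to\N\cup\{\infty\}$ be any function. Call $Z\in\binom Yd$ {\em exceptional} if there is an $S\subseteq Z$ such that no $Z'\in\binom Yd$ satisfies both $T(Z')\le T(Z)$ and $Z'\cap Z=S$. Then at most $\binom{|Y|}{d-1}$ sets are exceptional.
\end{lemma}
\begin{proof}
Suppose there are more. Then there are real numbers $\alpha_{Z'}$, not all zero and vanishing unless $Z'$ is exceptional, such that
\begin{equation}\label{vanish}
\sum_{Z'\supseteq U}\alpha_{Z'}=0
\end{equation}
for every $U\in\binom{Y}{d-1}$. If $|U_0|<d$, then summing (\ref{vanish}) over all $(d-1)$-sets $U\supseteq U_0$ counts each $Z'\supseteq U_0$ exactly $d-|U_0|$ times. Hence (\ref{vanish}) holds for all sets $U$ with fewer than $d$ elements.

Among the sets with nonzero coefficient, choose $Z$ with $T(Z)$ maximal. For each $S\subseteq Z$, inclusion--exclusion gives
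$$
\sum_{Z':\,Z'\cap Z=S}\alpha_{Z'}
=\sum_{S\subseteq U\subseteq Z}(-1)^{|U\setminus S|}\sum_{Z'\supseteq U}\alpha_{Z'}
=(-1)^{d-|S|}\alpha_Z\ne0 .
$$
So some $Z'$ with $Z'\cap Z=S$ has a nonzero coefficient, and therefore has $T(Z')\le T(Z)$. This shows that $Z$ is not exceptional, a contradiction.
\end{proof}

\begin{lemma}\label{tower}
Let $d,h\in\N$. If $\F\subseteq2^{[n]}$ contains no $(d,h)$-tower, then $\ell(\F)\le4hd+d-2h$.
\end{lemma}
\begin{proof}
As $\ell(\F)\le n+1$, we may assume that $n\ge d$. Let $x_1,\dots,x_n$ be a uniformly random ordering of $[n]$, and put
$$
A_t=\{x_1,\dots,x_t\},\qquad Z=\{x_{n-d+1},\dots,x_n\},\qquad j=2d-1 .
$$
We cut the chain $(A_t)$ into rounds. Set $t_0=0$. If $t_{i-1}$ is defined, let $t_i$ be the least $t$ such that
$$
t_{i-1}+j\le t\le n-d\quad\mbox{and}\quad A_t\in\F,
$$
provided that such a $t$ exists. Let $N$ be the last index for which $t_N$ is defined. For $1\le i\le N$, round $i$ {\em succeeds} if for every $S\subseteq Z$ there is an $F\in\F$ with
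\begin{equation}\label{success}
F\cap Z=S\quad\mbox{and}\quad A_{t_{i-1}}\subseteq F\subseteq A_{t_i}\cup Z .
\end{equation}
Otherwise it {\em fails}. Rounds with $i>N$ neither succeed nor fail. Any $h$ successful rounds would form a $(d,h)$-tower, so at most $h-1$ rounds succeed.

We claim that, for every $i\ge1$,
\begin{equation}\label{failure}
\Pr(\mbox{round $i$ fails})\le\tfrac12\Pr(N\ge i-1).
\end{equation}
The event $t_{i-1}=s$ depends only on $x_1,\dots,x_s$. Fix $s$ and values of these elements for which the event occurs. If $s+j>n-d$, then $t_i$ is undefined and the round does not fail. Otherwise, fix also the values of $x_{s+j+1},\dots,x_{n-d}$. The elements not yet fixed form the set
$$
Y=\{x_{s+1},\dots,x_{s+j}\}\cup Z .
$$
It has $3d-1$ elements, and under this conditioning $Z$ is uniformly distributed on $\binom Yd$.

For $Z'\in\binom Yd$ and $s+j\le t\le n-d$, put
$$
A_t(Z')=A_s\cup(Y\setminus Z')\cup\{x_{s+j+1},\dots,x_t\}.
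$$
Let $T(Z')$ be the least such $t$ with $A_t(Z')\in\F$, and let $T(Z')=\infty$ if there is none. The function $T$ is determined by the values we have fixed. Since $A_t(Z)=A_t$, the time $t_i$ is defined exactly when $T(Z)$ is finite, and then $t_i=T(Z)$.

Suppose that $T(Z)$ is finite and that $Z$ is not exceptional in the sense of Lemma~\ref{ordered}. Given $S\subseteq Z$, there is a $Z'$ with $T(Z')\le T(Z)$ and $Z'\cap Z=Z\setminus S$. The set $F=A_{T(Z')}(Z')$ belongs to $\F$, meets $Z$ in $Z\setminus Z'=S$, and satisfies
$$
A_s\subseteq F\subseteq A_s\cup Y\cup\{x_{s+j+1},\dots,x_{t_i}\}=A_{t_i}\cup Z .
$$
This is (\ref{success}). So the round can fail only if $Z$ is exceptional. By Lemma~\ref{ordered}, that has conditional probability at most
$$
\binom{3d-1}{d-1}\Big/\binom{3d-1}{d}=\frac12 ,
$$
which proves (\ref{failure}).

Summing (\ref{failure}) over $i$ shows that the expected number of failures is at most $(\E N+1)/2$. Hence $\E N\le h-1+(\E N+1)/2$, that is,
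$$
\E N+1\le2h .
$$

It remains to count the indices $t\in\{0,\dots,n\}$ with $A_t\in\F$. Besides $t=0$, there are at most $j$ of them in each interval $(t_{i-1},t_i]$, at most $j-1$ in $(t_N,n-d]$, and at most $d$ in $(n-d,n]$. The total is at most $j(N+1)+d$. Taking expectations gives $\ell(\F)\le2h(2d-1)+d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The family $2^{[d-1]}$ avoids $P$ and has Lubell mass $d$. This gives the lower bound.

For the upper bound it suffices, by Lemma~\ref{tower}, to find a copy of $P$ in any family with a $(d,h)$-tower. Let $p\mapsto S_p$ give a copy of $P$ in $2^Z$. Let $r(p)\in[h]$ be the largest size of a chain of $P$ with top element $p$. Choose $F_p\in\F$ with
$$
F_p\cap Z=S_p\quad\mbox{and}\quad L_{r(p)}\subseteq F_p\setminus Z\subseteq U_{r(p)} .
$$
If $p<q$, then $S_p\subseteq S_q$ and $r(p)<r(q)$. The latter gives $U_{r(p)}\subseteq L_{r(q)}$, so $F_p\subseteq F_q$. Conversely, $F_p\subseteq F_q$ implies $S_p\subseteq S_q$, and hence $p\le q$.

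The last assertion follows because $4hd+d-2h$ increases with both $h$ and $d$, and $h,d\le|P|$.
\end{proof}

Since $h\le d+1$, the $2$-dimension alone determines $\lambda(P)$ up to squaring:
$$
d\le\lambda(P)\le4d^2+3d-2 .
$$
In particular $\La(n,2^{[d]})=O(d^2)\,W_n$. For the Boolean lattice this has the same order as the general bound of Gr\'osz, Methuku and Tompkins \cite{GMT}, who forbid all copies rather than only induced ones.

For posets of bounded height the theorem gives $\lambda(P)=\Theta(d(P))$. This covers almost all posets. Kleitman and Rothschild \cite{KR} proved that there are $2^{(1/4+o(1))k^2}$ posets on $[k]$ and that almost all of them have height three. At most $2^{k^2/5}$ of them have $2$-dimension at most $k/5$. Hence
$$
k/5\le\lambda(P)\le13k\quad\mbox{for almost all posets $P$ on $[k]$.}
$$

Linear dependence on $|P|$ is needed for $\La(n,P)$ as well, even at height two. For $r\ge3$, let $P_r$ be the poset on $a_1,\dots,a_r,b_1,\dots,b_r$ whose only relations are $a_i<b_j$ for $i\ne j$. In a copy of $P_r$, choose $z_i\in F_{a_i}\setminus F_{b_i}$. Then $z_i\notin F_{a_j}$ for $j\ne i$, so $F_{b_1}\setminus F_{a_2}$ contains the distinct elements $z_3,\dots,z_r$. Therefore any $r-2$ consecutive levels of $2^{[n]}$ avoid $P_r$. As $d(P_r)\le r$, we get, for fixed $r$,
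\begin{equation}\label{standard}
(r-2-o(1))\,W_n\le\La(n,P_r)\le9r\,W_n .
\end{equation}

The theorem also has a Ramsey consequence.

\begin{cor}\label{ramsey}
If $n\ge c(4d^2+3d-2)$, then every coloring of $2^{[n]}$ with $c$ colors has a monochromatic copy of $2^{[d]}$.
\end{cor}
\begin{proof}
Some color class has Lubell mass at least $(n+1)/c>\lambda(2^{[d]})$.
\end{proof}

We turn to enumeration. Jiang, Longbrake and Yepremyan \cite{JLY} showed that the number of families in $2^{[n]}$ avoiding $P$ is $2^{O(W_n)}$, with a constant depending on $P$. Theorem~\ref{main} lets us make this constant polynomial too.

\begin{thm}\label{count}
For every fixed poset $P$, the number of families $\F\subseteq2^{[n]}$ that avoid $P$ is at most
$$
2^{(\lambda(P)+o(1))W_n}.
$$
\end{thm}

By (\ref{standard}), the exponent has the right order for the posets $P_r$. The proof follows the usual route through supersaturation and containers \cite{BMS,ST}. We use \cite[Proposition~3.1]{BMS} in the following form, where $\Delta_l(\HH)$ is the largest number of edges of $\HH$ containing $l$ given vertices.

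\begin{quote}
{\em For all $k$ and $K$ there is a $\delta>0$ with the following property. Let $0<\tau<1$, and let $\HH$ be a $k$-uniform hypergraph with $v$ vertices and $e>0$ edges such that $\Delta_l(\HH)\le K\tau^{l-1}e/v$ for all $l\in[k]$. Then there is a function $f$ such that every independent set $I$ has a subset $S$ with
$$|S|\le(k-1)\tau v,\qquad I\subseteq S\cup f(S),\qquad |f(S)|\le(1-\delta)v.$$}
\end{quote}

Write $\lambda=\lambda(P)$, $k=|P|$, $w=\lfloor n^{2/3}\rfloor$ and $a=\lfloor n/2\rfloor-w$. Let $\V$ be the family of sets $F\subseteq[n]$ with $a\le|F|\le a+2w$. By the Chernoff bound, only $o(W_n)$ sets lie outside $\V$.

\begin{lemma}\label{robust}
Fix $r\in\N$ and $\varepsilon>0$, and let $n$ be large. If $\G\subseteq\V$ has at least $r(\lambda+\varepsilon)W_n$ members and $\Gamma$ is a graph on $\G$ with maximum degree at most $n^{r/4}$, then $\G$ contains a copy of $P$ that is independent in $\Gamma$.
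\end{lemma}
\begin{proof}
Choose a uniformly random ordering of $[n]$ and, independently, a uniformly random $s\in\{0,\dots,r-1\}$. Let $A$ consist of the first $a+s$ elements, and cut the next $2rw$ elements into consecutive blocks $B_1,\dots,B_{2w}$ of size $r$. The unions of $A$ with any collection of blocks form a lattice $\Lambda$ isomorphic to $2^{[2w]}$. Let $\G'$ consist of those members of $\G\cap\Lambda$ that have no $\Gamma$-neighbor in $\Lambda$.

Given $\Lambda$, the order of the blocks is uniform. So the expected Lubell mass of $\G'$, computed in $\Lambda$, equals the expected number of members of $\G'$ on the chain $A\cup B_1\cup\dots\cup B_i$, $0\le i\le2w$.

A given $F\in\G$ lies on this chain with probability $1/\bigl(r\binom n{|F|}\bigr)\ge1/(rW_n)$. Condition on this event. The orderings of $F$ and of its complement are then independent and uniform, and both sets have at least $n/3$ elements. A set $G\ne F$ can belong to $\Lambda$ only if the symmetric difference of $F$ and $G$ has at least $r$ elements, all lying in the blocks. The probability that $r$ given elements lie in the blocks is at most $(6rw/n)^r$. Hence $F$ has a neighbor in $\Lambda$ with conditional probability at most $n^{r/4}(6rw/n)^r=o(1)$.

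The expected mass of $\G'$ is therefore at least $(1-o(1))(\lambda+\varepsilon)>\lambda$. For some outcome $\G'$ contains a copy of $P$, and $\G'$ is independent in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
It suffices to count subfamilies of $\V$. Let $R(v)$ be the largest number of subfamilies avoiding $P$ in a family $\G\subseteq\V$ with at most $v$ members. Fix $r\in\N$ and $\varepsilon>0$, and put
$$
D=\lfloor n^{r/4}/k\rfloor,\qquad\tau=D^{-1/(k-1)},\qquad K=k(\lambda+2\varepsilon)/\varepsilon .
$$

Suppose that $\G\subseteq\V$ has $v\ge r(\lambda+2\varepsilon)W_n$ members. Take a maximal hypergraph $\HH$ on $\G$ whose edges are copies of $P$, in which two edges share at most one vertex and every degree is at most $D$. The graph of pairs covered by edges of $\HH$ has maximum degree at most $n^{r/4}$. By Lemma~\ref{robust} and maximality, fewer than $r(\lambda+\varepsilon)W_n$ vertices have degree less than $D$. So at least $\varepsilon v/(\lambda+2\varepsilon)$ vertices have degree $D$, and $\HH$ has at least $Dv/K$ edges.

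We have $\Delta_1(\HH)\le D$, and $\Delta_l(\HH)\le1\le\tau^{l-1}D$ for $2\le l\le k$. Thus the container lemma applies. A subfamily $I$ avoiding $P$ is independent in $\HH$ and is determined by $S$ and $I\cap f(S)$. Counting the choices for $S$ gives
\begin{equation}\label{recursion}
\log_2R(v)\le\log_2R((1-\delta)v)+O\bigl(v\,\tau\log(1/\tau)\bigr)
\end{equation}
for $v\ge r(\lambda+2\varepsilon)W_n$. Here $\delta$ and the implied constant do not depend on $n$ or $v$. (Smaller families are covered because the number of subfamilies avoiding $P$ can only grow when $\G$ is enlarged.)

Start with $v=|\V|\le2^n$ and iterate (\ref{recursion}) with $r=4k$ until $v<4k(\lambda+2\varepsilon)W_n$. For this $r$ we have $\tau\le1/n$, so the error terms sum to $O(2^n(\log n)/n)=o(W_n)$. Then iterate with $r=1$ until $v<(\lambda+2\varepsilon)W_n$. Now $v=O(W_n)$ and $\tau\to0$, so the error terms again sum to $o(W_n)$. Finally use $R(v)\le2^v$, and let $\varepsilon$ tend to $0$.
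\end{proof}

\section{An extension to $n$-dimensional matrices}\label{matrices}

As in \cite{KM}, we identify an $n$-dimensional 0-1 matrix of side length $m$ with the set $M\subseteq[m]^n$ of positions of its ones. Order the positions coordinatewise. We say that $M$ {\em avoids} $P$ if no subset of $M$ induces a poset isomorphic to $P$. Set families are the case $m=2$. The largest antichain in $[m]^n$ has $\Theta(m^{n-1}/\sqrt n)$ elements, and this quantity takes the place of $W_n$.

\begin{thm}\label{grid}
Let $m\ge2$ and $n\ge m^2$. If $M\subseteq[m]^n$ avoids $P$, then
$$
|M|\le22\,\lambda(P)\,\frac{m^{n-1}}{\sqrt n}\le88\,|P|^2\,\frac{m^{n-1}}{\sqrt n}.
$$
\end{thm}
\begin{proof}
We apply Theorem~\ref{main} inside a random Boolean sublattice. Put
$$
\theta=\frac2{m\sqrt n},\qquad q_v=\frac{\theta\,v(m-v)}m\quad(0\le v\le m).
$$
Then $q_0=q_m=0$ and $q_v\le1/(2\sqrt n)\le1/m$. Independently for each $i\in[n]$, choose a set $X_i\subseteq[m]$ as follows. It equ's $\{v,v+1\}$ with probability $q_v$ for $1\le v<m$, and it equals $\{v\}$ with probability $1/m-(q_{v-1}+q_v)/2$ for $1\le v\le m$.

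The product $X=X_1\times\dots\times X_n$ is a Boolean lattice. Its dimension $N$ is binomially distributed with parameters $n$ and $q=\sum_vq_v=\theta(m^2-1)/6$. Consequently
$$
\E\,\frac1{N+1}\le\frac1{nq}\le\frac4{m\sqrt n}.
$$

For $p\in[0,1]$, choose $y\in X$ by taking, independently, the larger element of each two-element $X_i$ with probability $p$. Write $\Pr_p$ for the resulting distribution. Since $\int_0^1p^t(1-p)^{N-t}\,dp=1/\bigl((N+1)\binom Nt\bigr)$, the integral of $\Pr_p(y\in M\mid X)$ over $p$ is the Lubell mass of $M\cap X$ in $X$, divided by $N+1$. Therefore
\begin{equation}\label{integral}
\int_0^1{\textstyle\Pr_p}(y\in M)\,dp\le\frac{4\lambda(P)}{m\sqrt n}.
\end{equation}

Without conditioning on $X$, the coordinates of $y$ are independent, and
$$
{\textstyle\Pr_p}(y_i=v)=\frac1m+\Bigl(p-\frac12\Bigr)(q_{v-1}-q_v)
=\frac1m\Bigl(1+(2p-1)\,\theta\Bigl(v-\frac{m+1}2\Bigr)\Bigr).
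$$
Fix $z\in[m]^n$ and put $\xi_i=(2p-1)\theta(z_i-(m+1)/2)$. Then $|\xi_i|\le1/\sqrt n\le1/2$. Also $\sum_i\xi_i\ge0$ for all $p$ in one of the two halves of $[0,1]$. For these $p$, the inequality $1+\xi\ge e^{\xi-\xi^2}$, valid for $|\xi|\le1/2$, gives
$$
{\textstyle\Pr_p}(y=z)=m^{-n}\prod_i(1+\xi_i)\ge m^{-n}/e .
$$
So the left side of (\ref{integral}) is at least $|M|m^{-n}/(2e)$. The theorem follows because $8e<22$.
\end{proof}

\section{Concluding remarks}

We do not know whether $\lambda(P)=O(|P|)$ for all posets. Theorem~\ref{main} proves this whenever $h(P)d(P)=O(|P|)$, but gives only a quadratic bound in the worst case. A stronger possibility is $\lambda(P)=O(d(P))$. By the proof of Corollary~\ref{ramsey}, this would give a linear bound on the poset Ramsey number of $2^{[d]}$, for which the bound of Axenovich and Walzer \cite{AW} is quadratic.

Theorem~\ref{grid} concerns poset containment in high dimension. It does not improve the constant of \cite{KM} for permutation matrices of fixed dimension. Tomon's result \cite{Tom} for bounded height holds for every side length once $n\ge2|P|$. It would be interesting to know whether the hypothesis $n\ge m^2$ in Theorem~\ref{grid} can likewise be replaced by one depending only on $P$.

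\end{document}
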